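\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\renewcommand{\phi}{\varphi}
\newcommand{\PP}{\mathbb P}
\newcommand{\zbar}{\bar z}
\newcommand{\wbar}{\bar w}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Models of size continuum without Henkin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In Borges's story \emph{The Garden of Forking Paths} \cite{Borges}, a novelist
declines to choose among the futures open to his characters and writes all of
them at once. Models of size continuum can be built on the same plan. One writes
a formula about a level of the binary tree and asserts it of every way of
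continuing the nodes of that level to infinite branches. These assertions are
best managed by looking back down the tree: when the branches are cut off at
level $m$, everything asserted up to that level follows from one formula.

The plan is useful when the model must be atomic or omit types, for then the
upward L\"owenheim--Skolem theorem fails. Vaught \cite{Vaught} found a criterion
for an atomic model of size $\aleph_1$ to exist, while examples of Knight
\cite{Knight} and Hjorth \cite{Hjorth} show that the atomic models of a theory
can stop at $\aleph_1$, or at any $\aleph_\alpha$ with $\alpha$ countable.
Constructions along the binary tree reach $2^{\aleph_0}$ in Shelah's two-cardinal
theorem \cite{Sh37,Sh49}, in the work of Hrushovski and Shelah on omitting types
in stable theories \cite{HS}, and in Shelah's study of Borel sets with large
squares \cite{Sh522}. Baldwin and Laskowski \cite[Theorem~5.4]{BL} extracted a
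general theorem from these arguments: a sufficiently dense set of finite
commitments yields a Borel model of size continuum with an asymptotically similar
subset, and natural side conditions make this model atomic or make it omit types.

We give a simpler proof of their theorem. The original proof, the only one we
know of in this generality, arranges that a sequence of commitments generates a
witnessed Henkin set. It forms the term model of that set, writes this model as a
directed union of countable elementary submodels $M(s)$, and obtains atomicity
and the omission of types from the $M(s)$. Here there is no Henkin set, no term
model and no system of submodels, and the recursion has no requirements for
deciding formulas or for atomicity. Two hypotheses of the theorem go unused as a
result: the Completeness condition, and the restriction on where a witness may
lie.

The recursion we keep, which treats finitely many variables at each level, is a
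pared-down form of the one in \cite{BL}. Two other ingredients have precedents.
Compactness is used to pass from finite levels to $2^\omega$, for theories with
Skolem functions, in Shelah's two-cardinal argument (see \cite[\S7.1]{BL}).
Replacing a term model by Tarski's test is a textbook device in the countable
omitting types theorem (see \cite[\S4.1]{TZ}). Our contribution is to see that,
with the restriction maps defined on all the variables, these two devices replace
the rest of the machinery.

Section~2 gives the plan and the two facts we quote. Sections~3 and~4 recall the
definitions needed for the statement. The theorem and its whole proof are in
Section~5, and Section~6 reviews the hypotheses.

\section{General strategy}

Fix a countable first order language $L$ with equality. We write $\phi\vdash\psi$
if every assignment satisfying $\phi$, in any $L$-structure, satisfies $\psi$. We
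say that $\phi$ \emph{decides} $\psi$ if $\phi\vdash\psi$ or
$\phi\vdash\neg\psi$. Only two results are quoted; see \cite[\S\S2.1--2.2]{TZ}.

\begin{Fact}[Compactness]\label{compact}
Let $\Gamma$ be a set of formulas in any set of variables. If each finite subset
of $\Gamma$ is satisfied by an assignment in a model of $T$, then so is $\Gamma$.
\end{Fact}

\begin{Fact}[Tarski's test]\label{tarski}
Let $M$ be a subset of a structure $N$. If every formula $\theta(u,\bar c)$ with
$\bar c$ from $M$ that has a solution in $N$ has one in $M$, then $M$ is the
universe of an elementary substructure of $N$.
\end{Fact}

We shall choose a formula $\phi_n$ for each high enough level of the tree. By
compactness, one assignment $v$ satisfies all the copies of these formulas along
branches. The model is the range of $v$. Each of its properties is checked by
cutting a tuple off at a high level $n$ and consulting $\phi_n$.

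\section{Properties asked of the model}

\subsection{Omitting types and atomic models}\label{atomic}

A structure \emph{omits} a partial type $\Delta(\wbar)$, with $\wbar$ finite, if
no tuple satisfies all its formulas. For a complete theory $T$, a formula
$\chi(\wbar)$ is \emph{complete} if it belongs to exactly one complete type of
$T$ in the variables $\wbar$. A model is \emph{atomic} if each finite tuple
satisfies a complete formula. If $\bar c$ satisfies a complete formula
$\chi(\wbar)$, then any tuple $(c_{i_1},\dots,c_{i_k})$ drawn from $\bar c$ also
satisfies one, namely
$\exists\wbar\,(\chi(\wbar)\wedge\bigwedge_l u_l=w_{i_l})$.

\subsection{Borel structures}\label{borel}

A structure is \emph{Borel} if it can be presented as $D/E$, where $D$ is a Borel
subset of a standard Borel space, $E$ is a Borel congruence, and each set defined
by an atomic formula has Borel preimage. So $M$ is Borel, up to isomorphism,
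whenever some map from a standard Borel space onto $M$ pulls every
$\emptyset$-definable relation, equality included, back to a Borel set.

\subsection{Asymptotic similarity}

Tuples $(\eta_i)_{i<k}$ and $(\tau_i)_{i<k}$ from $2^\omega$ are \emph{similar
mod $\ell$} if the restrictions $\eta_i{\restriction}\ell$ are distinct and
$\eta_i{\restriction}\ell=\tau_i{\restriction}\ell$ for each $i$. A family
$\{a_\eta:\eta\in2^\omega\}$ of distinct elements of $M$ is \emph{asymptotically
similar} if each formula $\psi$ has a threshold $\ell_\psi$ such that
\[
M\models\psi(a_{\eta_0},\dots,a_{\eta_{k-1}})\leftrightarrow
\psi(a_{\tau_0},\dots,a_{\tau_{k-1}})
\]
whenever the two index tuples are similar mod some $\ell\ge\ell_\psi$.

\section{Commitments on finite antichains}

To any set $S$ attach the variables\footnote{Variants in \cite{BL} keep only the
$x_{s,0}$ among the $x$'s, or drop some or all of the $y$'s. Our proof reads the
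same for these.}
\[
Z_S=\{x_{s,i}:s\in S,\ i<\omega\}\cup
\{y_{t,i}:t\subseteq S\text{ finite},\ i<\omega\}.
\]
A map $f:S\to S'$, injective or not, acts on variables by
$f(x_{s,i})=x_{f(s),i}$ and $f(y_{t,i})=y_{f[t],i}$, and on formulas by
substitution. The action respects composition and $\vdash$. An assignment $v$
satisfies $f(\phi)$ exactly when $v\circ f$ satisfies $\phi$.

Put $Z=Z_{2^\omega}$. Let $2^n$ be the set of binary sequences of length $n$ and
let $r_n:2^\omega\to2^n$ be restriction. List each finite subset of $2^\omega$ in
lexicographic order. Then $Z$ becomes a countable disjoint union of open subsets
of finite powers of $2^\omega$. Thus $Z$ is a Polish space of size
$2^{\aleph_0}$, and each $r_n:Z\to Z_{2^n}$ is locally constant.

An \emph{fmac} is a finite maximal antichain of $2^{<\omega}$, such as $2^n$. An
fmac $B$ \emph{covers} an fmac $A$ if every node of $A$ has an extension in $B$;
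every node of $B$ then extends exactly one node of $A$. A \emph{lifting} of $A$
to such a $B$, or to $2^\omega$, is a map $h$ into that set such that $h(a)$
extends or equals $a$ for each $a\in A$.

\begin{Definition}
A \emph{commitment} is a pair $(A,\phi)$, where $A$ is an fmac and $\phi$ is a
satisfiable formula with free variables from $Z_A$ such that
$\phi\vdash x_{a,0}\ne x_{a',0}$ for all distinct $a,a'\in A$. A commitment
$(B,\psi)$ \emph{extends} $(A,\phi)$ if $B$ covers $A$ and $\psi\vdash h(\phi)$
for every lifting $h:A\to B$.
\end{Definition}

When $B=A$, extension just means $\psi\vdash\phi$. Extension is transitive.
Indeed, if $C$ covers $B$ and $B$ covers $A$, a lifting $h:A\to C$ is a composite
of liftings $A\to B\to C$: the first sends $a$ to the node of $B$ below $h(a)$,
and the second sends that node to $h(a)$.

\section{Sufficient conditions for a model of size continuum}

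\begin{Definition}
A nonempty set $\PP$ of commitments is \emph{sufficiently dense} if the following
hold for every $(A,\phi)\in\PP$.
\begin{itemize}
\item {\bf Completeness:} Each formula in the variables $Z_A$ is decided by some
extension $(A,\phi^*)\in\PP$.
\item {\bf Henkin witnesses:} For each $\theta(u,\wbar)$ and each $\zbar$ from
$Z_A$, some extension $(A,\phi^*)\in\PP$ has
$\phi^*\vdash\forall u\,\neg\theta(u,\zbar)$ or $\phi^*\vdash\theta(z^*,\zbar)$
for some $z^*\in Z_t$. Here $t$ is the least subset of $A$ such that $\zbar$ is
from $Z_t$.
\item {\bf Splitting:} For each $a\in A$ there is an extension in $\PP$ whose
fmac is obtained from $A$ by replacing $a$ with its two immediate successors.
\end{itemize}
Two further conditions are optional.\footnote{That $\PP$ is nonempty, and that
the extension in {\bf Omitting $\Delta$} belongs to $\PP$, are tacit in
\cite{BL}; the proof there uses both.}
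\begin{itemize}
\item {\bf Omitting $\Delta(\wbar)$:} For each $(A,\phi)\in\PP$ and each $\zbar$
from $Z_A$, some extension $(A,\phi^*)\in\PP$ has
$\phi^*\vdash\neg\delta(\zbar)$ for some $\delta\in\Delta$.
\item {\bf Atomic model:} For each $(A,\phi)\in\PP$, the formula $\phi$ is
complete in its free variables, with respect to a given complete theory $T$.
\end{itemize}
\end{Definition}

\begin{Theorem}[Baldwin--Laskowski]\label{main}
Let $T$ be a theory in a countable language, and let $\PP$ be a sufficiently
dense set of commitments, each satisfiable in a model of $T$. Then $T$ has a
Borel model $M$ of size $2^{\aleph_0}$ containing an asymptotically similar
family $\{a_\eta:\eta\in2^\omega\}$. Moreover:
\begin{enumerate}[\rm(1)]
\item if $\PP$ satisfies {\bf Omitting $\Delta_j$} for each of the partial types
$\Delta_j$, $j<\omega$, then $M$ can be taken to omit them all;
\item if $T$ is complete and $\PP$ satisfies {\bf Atomic model}, then $M$ can be
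taken to be atomic as well.
\end{enumerate}
\end{Theorem}

\begin{proof}
List all formulas $\theta(u,\wbar)$ as $\theta_0,\theta_1,\dots$, and let $W_n$
be the finite set of variables in $Z_{2^n}$ with second index at most $n$. Take
any member of $\PP$, and fix $n_0\ge1$ bounding the lengths of its nodes. For
$n\ge n_0$ we choose $(2^n,\phi_n)\in\PP$, each extending the one before, so that
for all $j\le n$ and all tuples $\zbar$ from $W_n$ of the appropriate length:
\begin{enumerate}[(a)]
\item $\phi_n\vdash\forall u\,\neg\theta_j(u,\zbar)$, or
$\phi_n\vdash\theta_j(z^*,\zbar)$ for some $z^*\in Z_{2^n}$;
\item in case (1), $\phi_n\vdash\neg\delta(\zbar)$ for some $\delta\in\Delta_j$.
\end{enumerate}
At stage $n$, split nodes of length less than $n$ until the fmac is $2^n$. Then
meet these finitely many demands in turn, using {\bf Henkin witnesses} and
{\bf Omitting $\Delta_j$}. Each new formula implies its predecessor, so no demand
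is undone. If $\theta_j$ is $\psi(\wbar)\wedge u=u$, then (a) says:
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item for $n\ge\ell_\psi:=\max(j,n_0)$, the formula $\phi_n$ decides
$\psi(\zbar)$ for all $\zbar$ from $W_n$.
\end{enumerate}

We claim that there are $N\models T$ and $v:Z\to N$ such that
\begin{equation}\tag{$\dagger$}\label{lift}
v\circ g\text{ satisfies }\phi_n\text{ for every }n\ge n_0
\text{ and every lifting }g:2^n\to2^\omega.
\end{equation}
By compactness, applied to the formulas $g(\phi_n)$, it suffices to achieve this
for $n\le m$, with $m$ fixed. Let $v_m$ be an assignment of $Z_{2^m}$ that
satisfies $\phi_m$ in a model of $T$. Then $v_m\circ r_m$ works, because
$r_m\circ g$ is a lifting of $2^n$ to $2^m$, and so
$\phi_m\vdash(r_m\circ g)(\phi_n)$.

Put $M=v[Z]$. A finite tuple $\zbar$ from $Z$ mentions only finitely many
branches. For large $n$ their restrictions to level $n$ are distinct, so some
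lifting returns each restriction to its branch. Writing $\zbar_n=r_n(\zbar)$, we
have, for all large $n$,
\begin{equation}\tag{$*$}\label{cut}
\zbar_n\text{ is from }W_n,\quad\text{and}\quad
\zbar=g(\zbar_n)\text{ for some lifting }g:2^n\to2^\omega.
\end{equation}
For such $n$, by \eqref{lift}, \emph{whatever $\phi_n$ implies about $\zbar_n$ is
true of $v(\zbar)$ in $N$.} We now read off the conclusions.

\step{Modeling $T$.} Suppose $N\models\exists u\,\theta_j(u,v(\zbar))$. Take
$n\ge j$ and $g$ as in \eqref{cut}. The first alternative of (a) is impossible
for $\zbar_n$, so $\phi_n\vdash\theta_j(z^*,\zbar_n)$ for some $z^*\in Z_{2^n}$.
By \eqref{lift}, $v(g(z^*))\in M$ is a solution. Tarski's test gives
$M\preceq N$, and so $M\models T$.

\step{Size.} Let $a_\eta=v(x_{\eta,0})$. If $\eta\ne\tau$, then
$\phi_n\vdash x_{r_n(\eta),0}\ne x_{r_n(\tau),0}$ for large $n$, so
$a_\eta\ne a_\tau$. As $|Z|=2^{\aleph_0}$, we get $|M|=2^{\aleph_0}$.

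\step{Asymptotic similarity.} Let $(\eta_i)_{i<k}$ and $(\tau_i)_{i<k}$ be
similar mod $\ell\ge\ell_\psi$, with common restrictions $b_i\in2^\ell$. The
$b_i$ are distinct, so there are liftings $g,g'$ with $g(b_i)=\eta_i$ and
$g'(b_i)=\tau_i$. Both $v\circ g$ and $v\circ g'$ satisfy $\phi_\ell$, which
decides $\psi(x_{b_0,0},\dots,x_{b_{k-1},0})$ by (c). So $\psi$ has the same
truth value at $(a_{\eta_i})_{i<k}$ and $(a_{\tau_i})_{i<k}$.

\step{Borel.} For each formula $\psi$ and each $\zbar\in Z^k$, (c) and
\eqref{cut} give
\[
M\models\psi(v(\zbar))\iff\phi_n\vdash\psi(\zbar_n)\text{ for all large }n.
\]
Since $r_n$ is locally constant, each set
$\{\zbar:\phi_n\vdash\psi(\zbar_n)\}$ is clopen. Hence $v$ pulls the relation
defined by $\psi$ back to an $F_\sigma$ set, and $M$ is Borel by
Subsection~\ref{borel}.

\step{Omitting types.} In case (1), given $\zbar$ and $j$, take $n\ge j$ as in
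\eqref{cut}. By (b), $v(\zbar)$ fails some formula of $\Delta_j$.

\step{Atomicity.} In case (2), given $\zbar$, take $n$ and $g$ as in \eqref{cut},
with $n$ so large that $\phi_n$ decides all equations between members of $W_n$.
Every $z\in W_n$ is then free in $\phi_n$. Otherwise, in the assignment
$v\circ g$ we could alter the value of $z$ alone, keeping $\phi_n$ true, so as to
make $z=z'$ either true or false for another $z'\in W_n$. Thus $v(\zbar)$ is
drawn from the tuple that $v\circ g$ assigns to the free variables of the
complete formula $\phi_n$. By Subsection~\ref{atomic}, $v(\zbar)$ satisfies a
complete formula.
\end{proof}

\section{Which hypotheses were needed?}

\begin{Remark}
The proof never invoked {\bf Completeness}, and it used only that the witness
$z^*$ lies somewhere in $Z_A$. To apply Theorem~\ref{main}, it is therefore
enough to verify {\bf Splitting} and this unrestricted form of
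{\bf Henkin witnesses}, together with whichever optional condition is wanted.
\end{Remark}

\begin{Remark}
The countable models $M(s)$ of \cite{BL} can still be recovered. Suppose the
witnesses in (a) are chosen subject to the restriction $z^*\in Z_t$. If
$s\subseteq2^\omega$ is finite and nonempty and $\zbar$ is from $Z_s$, then the
variable $g(z^*)$ used under {\bf Modeling $T$} lies in $Z_s$. Tarski's test then
gives $M(s):=v[Z_s]\preceq M$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BL} J.~T. Baldwin and M.~C. Laskowski, Henkin constructions of models
with size continuum, \emph{Bull. Symb. Log.} 25 (2019), 1--33. Numbering follows
arXiv:1710.00422.

\bibitem{Borges} J.~L. Borges, The garden of forking paths, in \emph{Labyrinths},
New Directions, 1962.

\bibitem{Hjorth} G. Hjorth, Knight's model, its automorphism group, and
characterizing the uncountable cardinals, \emph{J. Math. Log.} 2 (2002),
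113--144.

\bibitem{HS} E. Hrushovski and S. Shelah, Stability and omitting types,
\emph{Israel J. Math.} 74 (1991), 289--321.

\bibitem{Knight} J.~F. Knight, A complete $L_{\omega_1\omega}$-sentence
characterizing $\aleph_1$, \emph{J. Symbolic Logic} 42 (1977), 59--62.

\bibitem{Sh37} S. Shelah, A two-cardinal theorem, \emph{Proc. Amer. Math. Soc.}
48 (1975), 207--213.

\bibitem{Sh49} S. Shelah, A two-cardinal theorem and a combinatorial theorem,
\emph{Proc. Amer. Math. Soc.} 62 (1977), 134--136.

\bibitem{Sh522} S. Shelah, Borel sets with large squares, \emph{Fund. Math.} 159
(1999), 1--50.

\bibitem{TZ} K. Tent and M. Ziegler, \emph{A Course in Model Theory}, Lecture
Notes in Logic 40, Cambridge University Press, 2012.

\bibitem{Vaught} R.~L. Vaught, Denumerable models of complete theories, in
\emph{Infinitistic Methods (Warsaw, 1959)}, Pergamon, 1961, 303--321.

\end{thebibliography}

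\end{document}
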